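\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\MTW}{\operatorname{MTW}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cX}{\overline{X}}
\newcommand{\cY}{\overline{Y}}

\begin{document}
\title[Weak MTW costs are limits of strong ones]{Weak Ma-Trudinger-Wang costs are limits of strong ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth cost which satisfies the weak Ma-Trudinger-Wang (MTW) condition on two mutually $c$-convex domains is a $C^\infty$ limit of costs which satisfy the strong MTW condition. The perturbation is explicit, and it also makes the convexity of the domains uniform. As a corollary, every transportation problem in the weak class is a limit of problems whose optimal maps are smooth up to the boundary. We prove the analogous theorem for non-negative cross-curvature. For functions of a Riemannian distance we obtain strong approximations on compact sets outside the cut locus, with no convexity assumption.
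\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ and $\mu^*$ be probability measures on two domains $X$ and $Y$, and let $c$ be a function on $X\times Y$. The optimal transportation problem asks for a map $T$ with $T_*\mu=\mu^*$ for which
\[
\int_X c(x,T(x))\,d\mu(x)
\]
is as small as possible. The regularity of such an optimal map depends on the sign of a fourth order expression in $c$, the Ma-Trudinger-Wang (MTW) curvature, and on the convexity of the domains relative to $c$ (the definitions are recalled in section 2).

Each hypothesis has a strong and a weak form. The strong MTW condition of \cite{MaTrWa} gives interior second derivative estimates and H\"older continuity with an exponent depending only on the dimension \cite{Lo,Liu}. The weak condition of \cite{TrWa} is the one which is necessary for regularity \cite{Lo}. It covers the quadratic cost and products of spheres, where the strong condition fails. Its theory has been built by separate arguments \cite{TrWa,FiKiMc2,GuKi}, most recently on closed manifolds \cite{OA1,OA2}. Similarly, $c$-convexity is the condition on the domains which regularity requires \cite{MaTrWa}, while the global smoothness theorem of \cite{TrWa} assumes uniform $c$-convexity.

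The weak hypotheses are obtained from the strong ones by setting certain constants equal to zero. It does not follow that a weak problem is a limit of strong ones. The MTW curvature is nonlinear in $c$, and both the pairs of vectors on which it is tested and the meaning of convexity move with $c$. Strong approximations have been constructed for the quadratic cost, whose curvature vanishes identically. One can add a product of convex functions to it (\cite{MaTrWa,KiMc1}, see also the examples in \cite{FiKiMc1}), and Lee and Li \cite[Theorems 1.4 and 6.1]{LeLi} found strong perturbations which are functions of $|x-y|$. We know of no earlier result for a general cost.

In this paper, we show that the approximation is always possible in the standard setting of the regularity theory. One perturbation strengthens both hypotheses at once.

\begin{thm}\label{main}
Let $X$ and $Y$ be nonempty bounded open subsets of $\Real^n$, $n\geq2$. Assume that the cost $c$ satisfies \textbf{(A0)}--\textbf{(A2)} and the weak MTW condition on $\cX\times\cY$, and that $X$ and $Y$ are mutually $c$-convex. Then there are a smooth function $F$ and a constant $\kappa>0$ such that, for all sufficiently small $\eps>0$, the cost
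\[
c_\eps=c-\eps F
\]
satisfies \textbf{(A0)}--\textbf{(A2)} and has the following properties.
\begin{enumerate}
\item It satisfies the strong MTW condition on $\cX\times\cY$. Its MTW curvature is at least $\kappa\eps$ on its unit null pairs.
\item The domains $X$ and $Y$ are mutually $c_\eps$-convex, and uniformly so if their boundaries are smooth. In general, they can be exhausted by smooth subdomains which are uniformly $c_\eps$-convex with respect to $\cY$ and $\cX$, respectively.
\end{enumerate}
\end{thm}

The weak condition is closed in the $C^4$ topology and the strong condition is open. So, among the costs satisfying \textbf{(A0)}--\textbf{(A2)} for which $X$ and $Y$ are mutually convex, the weak class is exactly the closure of the strong class, and the strong costs are open and dense in it. As a corollary, we obtain smooth approximations of the solutions.

\begin{thm}\label{smooth}
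Under the assumptions of Theorem \ref{main}, let $\mu$ and $\mu^*$ be probability measures on $\cX$ and $\cY$, with $\mu$ absolutely continuous, and let $T$ be the optimal map. Then there are costs $c_k\to c$ in $C^\infty$ satisfying the strong MTW condition, smooth mutually uniformly $c_k$-convex domains $X_k\subset X$ and $Y_k\subset Y$, and probability measures $\mu_k$ and $\mu_k^*$ with smooth positive densities on their closures, such that the optimal maps
\[
T_k:\overline{X_k}\to\overline{Y_k}
\]
are smooth diffeomorphisms and $(\mathrm{id},T_k)_*\mu_k$ converges weakly to $(\mathrm{id},T)_*\mu$.
\end{thm}

Figalli, Kim, and McCann \cite{FiKiMc1} showed that non-negative cross-curvature makes the principal-agent problem convex, and that positive cross-curvature gives uniqueness of its solution. The second class is also dense in the first.

\begin{thm}\label{cross}
If the cost in Theorem \ref{main} is non-negatively cross-curved, then $F$ can be chosen so that, in addition, the costs $c_\eps$ are positively cross-curved.
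\end{thm}

For the costs $l\circ d$ studied by Lee and Li, where $d$ is a Riemannian distance, no convexity is needed and the approximations are again functions of $d$. The following extends their perturbation theorem from the square of the Euclidean distance to any weak cost of this form on any manifold.

\begin{thm}\label{radial}
Let $M$ be a complete Riemannian manifold of dimension at least two, and let $l$ be a smooth even function with $l''>0$ or $l''<0$. Assume that $l\circ d$ satisfies the weak MTW condition on a compact set $K\subset M\times M$ disjoint from the cut locus. If $\lambda$ is fixed sufficiently large, then the costs
\[
l\circ d-\eps\, e^{\lambda d^2}
\]
satisfy the strong MTW condition on $K$ for all sufficiently small $\eps>0$.
\end{thm}

The function in Theorem \ref{main} is $F=e^{\lambda\psi}$, where
\[
\begin{split}
\psi(x,y)=\max_{x_0,y_0}\Big[&c(x,y)-c(x,y_0)-c(x_0,y)+c(x_0,y_0)\\
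&-\frac{|x_0-x_*|^2+|y_0-y_*|^2}{2\delta}\Big]
\end{split}
\]
and $(x_0,y_0)$ varies near a fixed point $(x_*,y_*)$ of $X\times Y$. The weak condition makes the first line quasi-convex along $c$-segments in each variable. This is the infinitesimal form of Loeper's maximum principle \cite{Lo,KiMc1}. The maximization makes the quasi-convexity strict and hardly changes the mixed derivatives. The exponential then turns these second order inequalities into a fourth order one. Exponentiating a weight is the convexification familiar from Carleman estimates \cite[Chapter 28]{Ho}. Exponential barriers were used under the weak MTW condition, for second derivative estimates, in \cite{JiTr}.

\begin{rem}
The constants in these approximations degenerate as $\eps\to0$, so the theorems do not by themselves give estimates for the limit problem. We do not know whether the first conclusion of Theorem \ref{main} holds on arbitrary domains, or whether $\eps$ in Theorem \ref{radial} can be chosen uniformly up to conjugate cut points.
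\end{rem}

\section{Background: The Ma-Trudinger-Wang curvature and $c$-convexity}

In this section we fix the notation and recall the facts which will be used. We refer to \cite{Vi} for the general theory. The basic assumptions on the cost are the following.
\begin{itemize}
\item \textbf{(A0) Smoothness:} $c$ is $C^\infty$ on a neighborhood of $\cX\times\cY$.
\item \textbf{(A1) Twist:} for each $(x,y)$ in $\cX\times\cY$, the map $-\partial_xc(x,\cdot)$ is injective on $\cY$ and the map $-\partial_yc(\cdot,y)$ is injective on $\cX$.
\item \textbf{(A2) Non-degeneracy:} $\partial_x\partial_yc$ is invertible on $\cX\times\cY$.
\end{itemize}
Under these assumptions the optimal plan is unique, and is induced by a map, whenever $\mu$ is absolutely continuous.

Vectors written as subscripts denote directional derivatives. Those before the comma act on $x$ and those after it act on $y$. For instance, $f_{\xi\xi,\eta}=\sum\xi^i\xi^j\eta^k\partial_{x_i}\partial_{x_j}\partial_{y_k}f$. At a point $(x,y)$ we define vectors $\Gamma(\xi)$ and $\Gamma^*(\eta)$, quadratic in $\xi$ and $\eta$, by
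\begin{equation}\label{Gamma}
c_{\Gamma(\xi),\zeta}=c_{\xi\xi,\zeta},\qquad c_{\zeta,\Gamma^*(\eta)}=c_{\zeta,\eta\eta}\qquad\text{for all }\zeta.
\end{equation}
We often omit the arguments of $\Gamma$ and $\Gamma^*$.

Let $x(s)$ be the curve with $x(0)=x$ and $\dot x(0)=\xi$ along which $\partial_yc(x(s),y)$ is affine. Let $y(t)$ be the curve with $y(0)=y$ and $\dot y(0)=\eta$ along which $\partial_xc(x,y(t))$ is affine. These curves are called $c$-segments, and they satisfy $\ddot x(0)=-\Gamma(\xi)$ and $\ddot y(0)=-\Gamma^*(\eta)$. For any function $f$, the symbols $f_s$, $f_{st}$, $f_{sstt}$, and so on denote the derivatives of $f(x(s),y(t))$ at $s=t=0$. They are functions of $(x,y,\xi,\eta)$ which do not depend on the choice of coordinates on $X$ and on $Y$. In coordinates,
\begin{equation}\label{fsstt}
\begin{split}
&f_{st}=f_{\xi,\eta},\qquad f_{sst}=f_{\xi\xi,\eta}-f_{\Gamma,\eta},\\
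&f_{sstt}=f_{\xi\xi,\eta\eta}-f_{\Gamma,\eta\eta}-f_{\xi\xi,\Gamma^*}+f_{\Gamma,\Gamma^*}.
\end{split}
\end{equation}
In particular, $c_{sst}=c_{stt}=0$.

\begin{defn}[The Ma-Trudinger-Wang curvature]
We set
\[
\MTW(\xi,\eta)=-c_{sstt}=c_{\Gamma,\Gamma^*}-c_{\xi\xi,\eta\eta}.
\]
The pair $(\xi,\eta)$ is called null if $c_{\xi,\eta}=0$, and unit if $|\xi|=|\eta|=1$.
\end{defn}

This is the curvature of \cite{LeLi} without the factor $3/2$. Let $K$ be a compact set on which \textbf{(A2)} holds.
\begin{itemize}
\item \textbf{(A3w) Weak MTW condition:} $\MTW\geq0$ on all null pairs over $K$.
\item \textbf{(A3s) Strong MTW condition:} $\MTW>0$ on all unit null pairs over $K$.
\end{itemize}
The cost is non-negatively (respectively, positively) cross-curved if the first (respectively, second) inequality holds without the restriction to null pairs.

We will use \textbf{(A3w)} in the following form. There is a constant $C_0$ such that
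\begin{equation}\label{C0}
\MTW(\xi,\eta)\geq-C_0|c_{\xi,\eta}|\quad\text{for all unit pairs over }K.
\end{equation}
To see this, choose a vector $\zeta$ of bounded length with $c_{\xi,\zeta}=1$ and compare $(\xi,\eta)$ with the null pair $(\xi,\eta-c_{\xi,\eta}\zeta)$.

Next, we turn to the domains. We say that $X$ and $Y$ are mutually $c$-convex if the open sets $-\partial_yc(X,y)$ and $-\partial_xc(x,Y)$ are convex for all $(x,y)$ in $\cX\times\cY$. A smooth domain $X'\subset X$ is uniformly $c$-convex with respect to $\cY$ if each set $-\partial_yc(X',y)$, $y\in\cY$, is convex with positive principal curvatures.

Let $\nu$ be the outer unit normal of a smooth connected domain $X'$, and let $\II$ be its second fundamental form, which is positive for a ball. Then $X'$ is uniformly $c$-convex with respect to $\cY$ if and only if
\begin{equation}\label{unif}
\II(\xi,\xi)>\nu\cdot\Gamma(\xi)
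\end{equation}
for all $x\in\partial X'$, $y\in\cY$, and tangent vectors $\xi\neq0$. Indeed, the outer normal of the image is the vector $\eta$ with $c_{\cdot,\eta}=-\nu$. The image $q$ of a boundary curve with velocity $\xi$ satisfies $\eta\cdot\ddot q=\nu\cdot\Gamma(\xi)-\II(\xi,\xi)$. Finally, a connected and locally convex domain is convex.

We end this section with the global regularity theorem of Trudinger and Wang \cite[Theorems 1.1--1.3 and the accompanying remarks]{TrWa}. It is needed only for Theorem \ref{smooth}.

\begin{thm}\label{TW}
Assume \textbf{(A0)}--\textbf{(A2)} and \textbf{(A3w)} on $\cX\times\cY$. If $X$ and $Y$ are smooth and mutually uniformly $c$-convex, and if the two measures have smooth positive densities on $\cX$ and $\cY$, then the optimal map is a smooth diffeomorphism from $\cX$ onto $\cY$.
\end{thm}

\section{The Ma-Trudinger-Wang curvature and convex weights}

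In this section we reduce the fourth order problem to a second order one. Let $K$ be a compact set near which $c$ is smooth and non-degenerate. It may be a subset of a product of two Riemannian manifolds, in which case we work in finitely many charts.

\begin{defn}[Convex weight]
A smooth function $\psi$ defined near $K$ is a convex weight if the following hold for all unit pairs over $K$:
\begin{itemize}
\item[\textbf{(W1)}] if $\psi_s=0$, then $\psi_{ss}>0$;
\item[\textbf{(W2)}] if $\psi_t=0$, then $\psi_{tt}>0$;
\item[\textbf{(W3)}] if the pair is null and $\psi_s=\psi_t=0$, then $2\psi_{st}^2<\psi_{ss}\psi_{tt}$.
\end{itemize}
\end{defn}

\begin{thm}\label{weight}
Assume that $c$ satisfies \textbf{(A3w)} on $K$ and let $\psi$ be a convex weight. For every sufficiently large $\lambda$, the function $F=e^{\lambda\psi}$ satisfies
\begin{equation}\label{key}
F_{sstt}>C_0|F_{st}|
\end{equation}
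on all unit null pairs over $K$. For such $\lambda$ there is $\kappa>0$ such that, for all sufficiently small $\eps>0$, the MTW curvature of $c-\eps F$ is at least $\kappa\eps$ on its unit null pairs over $K$.
\end{thm}

Let us begin with the first variation of the curvature. A subscript $\eps$ marks the objects defined by the perturbed cost. The derivatives in $s$ and $t$ are always taken along the segments of $c$.

\begin{lem}\label{variation}
Let $G$ be a smooth function and let $c_\eps=c-\eps G$. Then, uniformly over $K$ and for bounded $\xi$ and $\eta$,
\begin{align}
c_{\Gamma_\eps(\xi)-\Gamma(\xi),\eta}&=-\eps\, G_{sst}+O(\eps^2),\label{var1}\\
\MTW_\eps(\xi,\eta)&=\MTW(\xi,\eta)+\eps\, G_{sstt}+O(\eps^2).\label{var2}
\end{align}
\end{lem}

\begin{proof}
All the quantities depend smoothly on $\eps$ near zero. Let a prime denote the derivative at $\eps=0$. Differentiating (\ref{Gamma}) gives
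\[
c_{\Gamma',\zeta}=G_{\Gamma,\zeta}-G_{\xi\xi,\zeta},\qquad
c_{\zeta,(\Gamma^*)'}=G_{\zeta,\Gamma^*}-G_{\zeta,\eta\eta}.
\]
The first identity and (\ref{fsstt}) give (\ref{var1}). The two identities together give
\[
\begin{split}
\MTW'&=-G_{\Gamma,\Gamma^*}+c_{\Gamma',\Gamma^*}+c_{\Gamma,(\Gamma^*)'}+G_{\xi\xi,\eta\eta}\\
&=G_{\xi\xi,\eta\eta}-G_{\Gamma,\eta\eta}-G_{\xi\xi,\Gamma^*}+G_{\Gamma,\Gamma^*}=G_{sstt}.\qedhere
\end{split}
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{weight}]
By the chain rule, $F_{st}/F=\lambda^2\psi_s\psi_t+\lambda\psi_{st}$ and
\[
\begin{split}
F_{sstt}/F={}&\lambda^4\psi_s^2\psi_t^2+\lambda^3\left(\psi_{ss}\psi_t^2+\psi_{tt}\psi_s^2+4\psi_{st}\psi_s\psi_t\right)\\
&+\lambda^2\left(\psi_{ss}\psi_{tt}+2\psi_{st}^2+2\psi_{sst}\psi_t+2\psi_{stt}\psi_s\right)+\lambda\psi_{sstt}.
\end{split}
\]
Set $P=\sqrt\lambda\,\psi_s$, $R=\sqrt\lambda\,\psi_t$, and $N=(1+P^2)(1+R^2)$. Then
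\[
\frac{F_{sstt}-C_0|F_{st}|}{\lambda^2F}=Q+O(\lambda^{-1/2})N,
\]
where
\[
Q=(P^2+\psi_{ss})(R^2+\psi_{tt})+4\psi_{st}PR+2\psi_{st}^2.
\]
So (\ref{key}) follows once we show that $Q/N$ has a positive lower bound on the unit null pairs, uniformly for large $\lambda$.

Consider any sequence of unit null pairs over $K$ and any sequence of values of $\lambda$ tending to infinity. We pass to a subsequence along which the pairs converge, together with their base points, and $P$ and $R$ converge in $[-\infty,\infty]$. It suffices to show that $Q/N$ has a positive limit. If the limit of $P$ is finite, then $\psi_s=0$ at the limiting pair, and so $\psi_{ss}>0$ there by \textbf{(W1)}. The same holds for $R$ and $\psi_{tt}$ by \textbf{(W2)}.

If both limits are infinite, then $Q/N$ tends to $1$. If only the limit of $P$ is infinite, then $Q/N$ tends to $(R^2+\psi_{tt})/(1+R^2)>0$. The case of $R$ is symmetric. If both limits are finite, we write
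\[
Q=(PR+2\psi_{st})^2+\psi_{ss}R^2+\psi_{tt}P^2+\left(\psi_{ss}\psi_{tt}-2\psi_{st}^2\right),
\]
and the limit is positive by \textbf{(W3)}. This proves (\ref{key}).

Now fix $\lambda$. By compactness, there are $\kappa,\tau>0$ such that
\[
F_{sstt}-C_0|F_{st}|\geq2\kappa
\]
on all unit pairs with $|c_{\xi,\eta}|\leq\tau$. A unit null pair of $c-\eps F$ satisfies $c_{\xi,\eta}=\eps F_{st}$, so it is one of these pairs when $\eps$ is small. It follows from (\ref{var2}) and (\ref{C0}) that
\[
\MTW_\eps(\xi,\eta)\geq-C_0\eps|F_{st}|+\eps F_{sstt}-O(\eps^2)\geq\kappa\eps.\qedhere
\]
\end{proof}

\section{Convex weights on $c$-convex domains}

In this section, we work under the assumptions of Theorem \ref{main} and construct a convex weight. For $z=(x,y)$ and $w=(x_0,y_0)$, let
\[
\Delta(z,w)=c(x,y)-c(x,y_0)-c(x_0,y)+c(x_0,y_0).
\]
Derivatives of $\Delta$ in $s$ and $t$ are taken at $z$, with $w$ fixed. Since the last three terms have no mixed derivatives in $x$ and $y$,
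\begin{equation}\label{Deltamixed}
\Delta_{st}=c_{\xi,\eta},\qquad\Delta_{sst}=\Delta_{stt}=0,\qquad\Delta_{sstt}=-\MTW(\xi,\eta).
\end{equation}

Fix a point $w_*=(x_*,y_*)$ and a closed ball $B\subset X\times Y$ centered at it. For $z$ near $\cX\times\cY$ and $\delta>0$, define
\begin{equation}\label{psi}
\psi(z)=\max_{w\in B}\left[\Delta(z,w)-\frac{|w-w_*|^2}{2\delta}\right].
\end{equation}

\begin{thm}\label{exist}
If $\delta$ is sufficiently small, then $\psi$ is a convex weight on $\cX\times\cY$. The maximum in (\ref{psi}) is attained at a unique point $w(z)$, and $D\psi(z)=\partial_z\Delta(z,w(z))$.
\end{thm}

The weak MTW condition enters through the following known property \cite{Lo,KiMc1}. We include its short proof.

\begin{lem}\label{loeper}
Let $z\in\cX\times\cY$ and $w\in X\times Y$. If $\Delta_s=0$, then $\Delta_{ss}\geq0$. If $\Delta_t=0$, then $\Delta_{tt}\geq0$. If $c$ is non-negatively cross-curved, then $\Delta_{ss}\geq0$ and $\Delta_{tt}\geq0$ for all $\xi$ and $\eta$.
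\end{lem}

\begin{proof}
By symmetry, we only consider $\Delta_{ss}$. Since $-\partial_xc(x,\cY)$ is convex, there is a smooth curve $y_\theta$ in $\cY$, $0\leq\theta\leq1$, with
\[
\partial_xc(x,y_\theta)=(1-\theta)\,\partial_xc(x,y)+\theta\,\partial_xc(x,y_0).
\]
It runs from $y$ to the second component $y_0$ of $w$. Along it we have $c_{\xi,\dot y_\theta}=-\Delta_s$ and $\ddot y_\theta=-\Gamma^*(\dot y_\theta)$ at the point $(x,y_\theta)$.

Let $\Gamma(\xi)$ be computed at $(x,y)$ and set
\[
g(\theta)=\partial_x^2c(x,y_\theta)(\xi,\xi)-\partial_xc(x,y_\theta)\cdot\Gamma(\xi).
\]
Then $\Delta_{ss}=g(0)-g(1)$, and $g'(0)=0$ by (\ref{Gamma}). The second term of $g$ is affine in $\theta$. Hence
\[
g''(\theta)=c_{\xi\xi,\dot y_\theta\dot y_\theta}-c_{\xi\xi,\Gamma^*(\dot y_\theta)}=-\MTW(\xi,\dot y_\theta),
\]
where everything is evaluated at $(x,y_\theta)$. If $\Delta_s=0$, then the pairs $(\xi,\dot y_\theta)$ are null, so $g$ is concave and $g(1)\leq g(0)$. For a non-negatively cross-curved cost, $g$ is concave whatever the value of $\Delta_s$.
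\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
For small $\delta$, the function maximized in (\ref{psi}) is strictly concave in $w$. Comparing with its value at $w_*$ shows that the maximizer satisfies $|w(z)-w_*|=O(\delta)$, so it lies in the interior of $B$. By the implicit function theorem, $w(z)$ and $\psi$ are smooth and
\[
D\psi=\partial_z\Delta,\qquad
D^2\psi=\partial_z^2\Delta+L^T\left(\delta^{-1}I-\partial_w^2\Delta\right)^{-1}L.
\]
Here $L=\partial_w\partial_z\Delta$, and the right hand sides are evaluated at $(z,w(z))$. The inverse matrix is $\delta I+O(\delta^2)$.

From the definition of $\Delta$,
\[
L(\xi,0)=(0,-U),\qquad L(0,\eta)=(-V,0),
\]
where $U=c_{\xi,\cdot}(x,y_0)$ and $V=c_{\cdot,\eta}(x_0,y)$. These two vectors in $\Real^{2n}$ are orthogonal. Therefore, for unit pairs, we have $\psi_s=\Delta_s$, $\psi_t=\Delta_t$, and
\[
\begin{split}
\psi_{ss}&=\Delta_{ss}+\delta|U|^2+O(\delta^2),\\
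\psi_{tt}&=\Delta_{tt}+\delta|V|^2+O(\delta^2),\\
\psi_{st}&=c_{\xi,\eta}+O(\delta^2).
\end{split}
\]
By \textbf{(A2)}, $|U|$ and $|V|$ are bounded below by a constant $m>0$ independent of $\delta$. So, for small $\delta$, Lemma \ref{loeper} gives $\psi_{ss}\geq m^2\delta/2$ when $\psi_s=0$, and $\psi_{tt}\geq m^2\delta/2$ when $\psi_t=0$. This proves \textbf{(W1)} and \textbf{(W2)}. On null pairs $\psi_{st}^2=O(\delta^4)$, and \textbf{(W3)} follows.
\end{proof}

\begin{rem}
Theorems \ref{weight} and \ref{exist} already give the first conclusion of Theorem \ref{main}. Their proofs need only $c\in C^4$, in which case $\psi$ is also $C^4$. Convexity was used only to join the points of $\cX$ and $\cY$ by $c$-segments to points near $x_*$ and $y_*$.
\end{rem}

\section{The convexity of the domains after perturbation}

In this section, we show that the same perturbation bends the boundaries of both domains in the favorable direction. We keep the assumptions of Theorem \ref{main}. The maps $-\partial_yc(\cdot,y_*)$ and $-\partial_xc(x_*,\cdot)$ are diffeomorphisms near $\cX$ and $\cY$. Using them as coordinates, we may and do assume that $X$ and $Y$ are convex subsets of $\Real^n$.

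\begin{defn}
A boundary configuration consists of points $x\in\partial X$ and $y\in\cY$, a unit outer normal $\nu$ of the convex set $X$ at $x$, a unit vector $\xi$ perpendicular to $\nu$, and the vector $\eta$ determined by $c_{\cdot,\eta}(x,y)=-\nu$. Dual boundary configurations are defined by exchanging the roles of $X$ and $Y$.
\end{defn}

The configurations form a compact set, and their pairs $(\xi,\eta)$ are null.

\begin{prop}\label{boundary}
Let $G$ be a smooth function with $G_{sst}<0$ at every boundary configuration and $G_{stt}<0$ at every dual boundary configuration. Then, for all sufficiently small $\eps>0$, the cost $c_\eps=c-\eps G$ satisfies \textbf{(A0)}--\textbf{(A2)} and the second conclusion of Theorem \ref{main}.
\end{prop}

We need two lemmas. The first one describes the supporting hypersurfaces of $X$.

\begin{lem}\label{support}
Given a boundary configuration, let
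\[
\ell(x')=\left(\partial_yc(x,y)-\partial_yc(x',y)\right)\cdot\eta.
\]
Then $\ell\leq0$ on $\cX$, $\ell<0$ on $X$, and
\[
\ell(x)=0,\qquad D\ell(x)=\nu,\qquad D^2\ell(x)(\xi,\xi)=\nu\cdot\Gamma(\xi).
\]
Moreover, $\Delta_t=\ell(x_0)<0$ for every $w=(x_0,y_0)$ in $X\times Y$.
\end{lem}

\begin{proof}
The identities follow from the definitions and (\ref{Gamma}). Let $q=-\partial_yc(\cdot,y)$, so that $\ell(x')=\eta\cdot(q(x')-q(x))$. For $x'$ in $\cX$, the segment from $q(x)$ to $q(x')$ lies in $q(\cX)$. Its preimage is a curve in $\cX$ starting at $x$, so its initial velocity $\zeta$ satisfies $\nu\cdot\zeta\leq0$. Since $\nu\cdot\zeta=\ell(x')$, we have $\ell\leq0$ on $\cX$. The inequality is strict on $X$ because $q(X)$ is open and $\eta\neq0$.
\end{proof}

The second lemma smooths the boundary for all $y$ simultaneously. It is proved in the appendix.

\begin{lem}\label{smoothing}
Let $X$ be a bounded open convex set, and let $\Lambda_{x,y}$ be $\Real^n$-valued quadratic forms depending continuously on $(x,y)\in\cX\times\cY$. Assume that there is $a>0$ with the following property. For each $x\in\partial X$, $y\in\cY$, and unit outer normal $\nu$ at $x$, there is a $C^2$ function $\ell\leq0$ on $\cX$ with $\ell(x)=0$, $D\ell(x)=\nu$, and
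\begin{equation}\label{supp}
D^2\ell(x)(\xi,\xi)\geq\nu\cdot\Lambda_{x,y}(\xi)+a|\xi|^2\quad\text{for all }\xi\perp\nu.
\end{equation}
Then every compact subset of $X$ lies in a smooth convex domain $X'\Subset X$ such that $\II(\xi,\xi)>\nu\cdot\Lambda_{x,y}(\xi)$ for all $x\in\partial X'$, $y\in\cY$, and tangent vectors $\xi\neq0$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{boundary}]
By \textbf{(A1)}, \textbf{(A2)}, and compactness, the ratio $|\partial_yc(x,y)-\partial_yc(x',y)|/|x-x'|$ has a positive lower bound for $x\neq x'$ in $\cX$ and $y$ in $\cY$. The same is true with the variables exchanged. So \textbf{(A0)}--\textbf{(A2)} hold for $c_\eps$ when $\eps$ is small.

At a boundary configuration, Lemma \ref{support} and (\ref{var1}) give
\[
D^2\ell(x)(\xi,\xi)-\nu\cdot\Gamma_\eps(\xi)=c_{\Gamma_\eps(\xi)-\Gamma(\xi),\eta}=-\eps G_{sst}+O(\eps^2).
\]
For small $\eps>0$, this is at least a fixed positive multiple of $\eps$. Hence (\ref{supp}) holds with $\Lambda=\Gamma_\eps$.

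If $\partial X$ is smooth, then $\II(\xi,\xi)\geq D^2\ell(x)(\xi,\xi)$, because the restriction of $\ell$ to $\partial X$ has a maximum at $x$. So $X$ satisfies (\ref{unif}) for the cost $c_\eps$. In general, Lemma \ref{smoothing} and (\ref{unif}) show that $X$ is exhausted by smooth domains which are uniformly $c_\eps$-convex with respect to $\cY$. Any two points of $X$ lie in one of them, so the sets $-\partial_yc_\eps(X,y)$ are convex. The argument for $Y$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi$ be the convex weight of Theorem \ref{exist} and let $F=e^{\lambda\psi}$. The first conclusion holds for all large $\lambda$ by Theorem \ref{weight}. It remains to show that $F$ satisfies the assumptions of Proposition \ref{boundary} for large $\lambda$. By symmetry, we only consider $F_{sst}$. The chain rule gives
\[
\frac{F_{sst}}{\lambda^2F}=\psi_t\left(\lambda\psi_s^2+\psi_{ss}\right)+2\psi_{st}\psi_s+\frac{\psi_{sst}}{\lambda}.
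\]

By Theorem \ref{exist}, $\psi_t$ equals $\Delta_t$ evaluated at $w(z)\in X\times Y$. Lemma \ref{support} and compactness give $m>0$ such that $\psi_t\leq-m$ at all boundary configurations. By \textbf{(W1)} and compactness, there are $\lambda_0>0$ and $b\in(0,1/2]$ such that $\lambda_0\psi_s^2+\psi_{ss}\geq b$ for all unit vectors $\xi$. So for $\lambda\geq2\lambda_0$ we have
\[
\lambda\psi_s^2+\psi_{ss}\geq b\left(1+\lambda\psi_s^2\right).
\]
Since $|\psi_s|\leq\lambda^{-1/2}(1+\lambda\psi_s^2)$, we conclude that
\begin{equation}\label{Fsst}
\frac{F_{sst}}{\lambda^2F}\leq-\left(mb-O(\lambda^{-1/2})\right)\left(1+\lambda\psi_s^2\right)<0
\end{equation}
for large $\lambda$. This finishes the proof of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Let $\eps_k\to0$ and $c_k=c-\eps_kF$. By Theorem \ref{main}, we can choose smooth mutually uniformly $c_k$-convex domains $X_k$ and $Y_k$ such that each compact subset of $X$, or of $Y$, lies in all but finitely many of them. We can then choose probability measures $\mu_k$ and $\mu_k^*$, with smooth positive densities on the closures, converging weakly to $\mu$ and $\mu^*$. The optimal maps $T_k$ are smooth diffeomorphisms by Theorem \ref{TW}.

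Since $c_k\to c$ uniformly on the compact set $\cX\times\cY$, every weak limit of the plans $(\mathrm{id},T_k)_*\mu_k$ is an optimal plan between $\mu$ and $\mu^*$ for the cost $c$ \cite[Theorem 5.20]{Vi}. The only such plan is $(\mathrm{id},T)_*\mu$.
\end{proof}

\section{Perturbations of cross-curved costs and of functions of the distance}

In this section we prove the two remaining theorems. For the first one, a second term is added to $F$ to take care of the pairs which are not null.

\begin{proof}[Proof of Theorem \ref{cross}]
Let $F$ be as in the proof of Theorem \ref{main}, and write $\Delta$ for $\Delta(\cdot,w_*)$. We use $G=F+A\Delta^2$ in place of $F$, where $A$ is a large constant. By (\ref{Deltamixed}),
\[
\begin{split}
(\Delta^2)_{sst}&=2\Delta_{ss}\Delta_t+4\Delta_s\,c_{\xi,\eta},\\
(\Delta^2)_{sstt}&=2\Delta_{ss}\Delta_{tt}+4c_{\xi,\eta}^2-2\Delta\,\MTW(\xi,\eta).
\end{split}
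\]
Both $\Delta_{ss}$ and $\Delta_{tt}$ are non-negative by Lemma \ref{loeper}.

At a boundary configuration we have $c_{\xi,\eta}=0$ and $\Delta_t<0$. So $G_{sst}\leq F_{sst}<0$ by (\ref{Fsst}). The dual inequality is proved in the same way, and Proposition \ref{boundary} applies to $G$.

Let $Z$ be the compact set of unit pairs at which $\MTW$ vanishes. On $Z$ we have
\[
G_{sstt}\geq F_{sstt}+4Ac_{\xi,\eta}^2.
\]
By (\ref{key}), $F_{sstt}$ is positive where $c_{\xi,\eta}=0$. So we can fix $A$ such that $G_{sstt}>0$ on $Z$. Then $G_{sstt}\geq2\kappa>0$ on a neighborhood of $Z$ in the set of unit pairs. The curvature $\MTW$ is non-negative on this neighborhood and has a positive lower bound outside it. It follows from (\ref{var2}) that $\MTW_\eps\geq\kappa\eps$ on all unit pairs for small $\eps>0$.
\end{proof}

For a function of the distance, the geometry supplies a convex weight directly.

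\begin{proof}[Proof of Theorem \ref{radial}]
The cost $c=l\circ d$ is smooth and non-degenerate outside the cut locus, and $|\partial_yc|=|l'(d)|$ there \cite[Proposition 2.5]{LeLi}. By Theorem \ref{weight}, it suffices to show that $\psi=d^2$ is a convex weight on $K$.

Let $h$ be the inverse of $l'$. It is smooth and odd, so $h(r)^2=\Theta(r^2)$ for a smooth function $\Theta$. We have $\Theta'(r^2)=h(r)h'(r)/r>0$ for $r\neq0$, and $\Theta'(0)=h'(0)^2>0$. Along the $c$-segment $x(s)$, the covector $q(s)=-\partial_yc(x(s),y)$ is affine with $\dot q\neq0$, and $\psi=\Theta(|q|^2)$. If $\psi_s=0$, then $\langle q,\dot q\rangle=0$, and therefore
\[
\psi_{ss}=2\Theta'(|q|^2)|\dot q|^2>0.
\]
This is \textbf{(W1)}, and \textbf{(W2)} follows by symmetry.

Next, write $l(r)=\Phi(r^2)$. The derivative $\Phi'(r^2)=l'(r)/(2r)$ does not vanish, including at $r=0$. Since $c=\Phi(\psi)$, we have
\[
c_{\xi,\eta}=\Phi'(\psi)\psi_{st}+\Phi''(\psi)\psi_s\psi_t.
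\]
So $\psi_{st}=0$ on every null pair with $\psi_s=0$. This gives \textbf{(W3)}.
\end{proof}

\begin{ex}
On hyperbolic space the costs $\pm\log\cosh d$ satisfy the weak MTW condition \cite[Theorem 1.1]{LeLi}. Fix $b>0$ and apply Theorem \ref{radial} to the product of a point with the closed ball of radius $b$ around it. By homogeneity, the resulting costs
\[
\pm\log\cosh d-\eps\,e^{\lambda d^2}
\]
satisfy the strong condition on the whole set $\{d\leq b\}$. Hence they satisfy it everywhere outside the cut locus on every closed hyperbolic manifold of the same dimension and of diameter at most $b$.
\end{ex}

\begin{ex}
On a product of round spheres, $d^2/2$ satisfies the weak MTW condition and not the strong one \cite{KiMc2}. By Theorem \ref{radial}, on each compact set outside the cut locus it is a $C^\infty$ limit of functions of $d$ which satisfy the strong condition.
\end{ex}

\section{Appendix}

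In this section, we prove Lemma \ref{smoothing}. The idea is to convert the boundary condition into a linear differential inequality for a convex function, which survives mollification, as in the smoothing arguments of Greene and Wu \cite{GrWu}.

\begin{proof}[Proof of Lemma \ref{smoothing}]
Assume that $0\in X$, and let $j$ be the convex function, positively homogeneous of degree one, with $X=\{j<1\}$. By Alexandrov's theorem, $j$ has a second order Taylor expansion at almost every point $p$. By homogeneity it then has one at $x=p/j(p)\in\partial X$, and
\[
Dj(x)=Dj(p),\quad D^2j(x)=j(p)D^2j(p),\quad Dj(x)\cdot x=1,\quad D^2j(x)\,x=0.
\]
In particular, $|Dj|$ is bounded above and below by positive constants.

Fix such a point $x$ and a point $y\in\cY$. Let $\ell$ be the function given by the assumption for $\nu=Dj(x)/|Dj(x)|$. For $\xi\perp\nu$, the points
\[
\frac{x+\tau\xi}{j(x+\tau\xi)}=x+\tau\xi-\frac{\tau^2}{2}D^2j(x)(\xi,\xi)\,x+o(\tau^2)
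\]
lie on $\partial X$, so $\ell\leq0$ at them. Since $\nu\cdot x=1/|Dj(x)|$, the second order term in $\tau$ and (\ref{supp}) give
\[
D^2j(x)(\xi,\xi)\geq|Dj(x)|\,D^2\ell(x)(\xi,\xi)\geq Dj(x)\cdot\Lambda_{x,y}(\xi)+a|Dj(x)||\xi|^2.
\]

For an arbitrary vector $\xi$, we apply this to $\xi-(Dj(x)\cdot\xi)x$. This vector is perpendicular to $\nu$ and gives the same value of $D^2j(x)$ as $\xi$. By Young's inequality, there are constants $a_1>0$ and $C\geq1$, independent of $x$ and $y$, such that
\[
D^2j(x)(\xi,\xi)+C(Dj(x)\cdot\xi)^2\geq Dj(x)\cdot\Lambda_{x,y}(\xi)+2a_1|\xi|^2
\]
for all $\xi$.

If $j(p)<1$, then $D^2j(p)\geq D^2j(x)$. Since $\Lambda$ is uniformly continuous, there is $r\in(0,1)$ such that the last inequality holds at almost every point $p$ of the shell $\Sigma=\{1-r<j<1\}$, with $a_1$ in place of $2a_1$. So the convex function $H=e^{Cj}$ satisfies
\begin{equation}\label{H}
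D^2H(p)(\xi,\xi)\geq DH(p)\cdot\Lambda_{p,y}(\xi)+a_1|\xi|^2
\end{equation}
for almost every $p\in\Sigma$, all $y\in\cY$, and all $\xi$.

The singular part of the distributional Hessian of a convex function is non-negative, so (\ref{H}) also holds in the sense of distributions. Let $H_\sigma$ be the mollification of $H$ at scale $\sigma$. Since $DH$ is bounded on $X$ and $\Lambda$ is uniformly continuous, on each compact subset of $\Sigma$ we have
\begin{equation}\label{Hsigma}
D^2H_\sigma(\xi,\xi)\geq DH_\sigma\cdot\Lambda_{p,y}(\xi)+\frac{a_1}{2}|\xi|^2
\end{equation}
for all $y\in\cY$ and $\xi$, provided that $\sigma$ is small.

Given a compact subset of $X$, choose $\theta\in(1-r,1)$ such that $j<\theta$ on it, and let $X'=\{H_\sigma<e^{C\theta}\}$. For small $\sigma$, this convex domain contains the given set, and its boundary lies in a fixed compact subset of $\Sigma$. The boundary is smooth because $e^{C\theta}$ exceeds the minimum of the smooth convex function $H_\sigma$. On it we have $\nu=DH_\sigma/|DH_\sigma|$ and $\II=D^2H_\sigma/|DH_\sigma|$ on tangent vectors. The required inequality now follows from (\ref{Hsigma}).
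\end{proof}

\end{document}
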